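# Critical mass, confinement and fission of a small discrete breather at a lattice junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove scattering laws for a moving discrete breather (DB) of small amplitude $\epsilon$ in a Fermi-Pasta-Ulam (FPU) chain with nonuniform masses. Let $v$ be its velocity in units of the sound speed. A slow DB, $\epsilon^2\le v\ll\epsilon$, stays intact and obeys Newton's equation in any mass profile of height $O(v^2)$. This holds up to times of order $\epsilon^{-3/2}/v$, beyond the time $\epsilon^{-2}$ of the nonlinear Schrödinger approximation. The critical mass of a junction or ramp is asymptotically $m_A(1+v^2)$, and a light segment confines the DB. The proof uses an exact identity relating the chain to its state half a period later. For a fast DB we determine the outgoing waves, with error bounds uniform as $v\to0$. An abrupt junction produces a reflected DB and two transmitted ones precisely when it more than triples the group velocity. A down-ramp can produce any number.

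## I. Introduction

Discrete breathers are localized, time-periodic vibrations of nonlinear lattices [1]. The hard FPU chain has DBs of arbitrarily small amplitude, with frequencies just above the phonon band [2]. They are easily set in motion, and their role as energy carriers depends on how they cross a change in the medium.

Bena, Saxena and Sancho [3] simulated a DB incident on mass junctions and mass ramps. They found reflection above a critical mass, transmission below it, and splitting at a heavy-light junction. Confinement between two junctions was simulated in [4]. The explanation in [3], a Peierls-Nabarro barrier computed at fixed frequency, is qualitative.

The closest theory concerns the nonlinear Schrödinger equation (NLS). Formal treatments describe a soliton at an interface as a particle [5], or scatter it linearly and then count the outgoing solitons. Iizuka and Wadati [6] applied the second recipe to lattices with a mass discontinuity. For the NLS itself, the particle picture is proved in [7] and splitting at a point impurity in [8]. For homogeneous chains, the NLS approximation is justified on times $O(\epsilon^{-2})$ [9]. Longer stability times are known for weakly coupled chains with an on-site potential [10]. We know of no theorem on a DB crossing an FPU junction.

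Here we prove such theorems for small amplitudes. A slow DB needs a time $1/(\epsilon v)\gg\epsilon^{-2}$ to cross the junction, so the estimates of [9] do not suffice. The new ingredient is an almost conserved quantity valid for arbitrary masses. We combine it with the energy-momentum strategy of [7]. For fast DBs we follow the three-stage scheme of [8]. There our contribution is the proof for the lattice; the formal recipe is that of [6].

Section II introduces the model and two exact identities. Section III treats junctions and Sec. IV ramps. Section V lists what remains open. The estimates are proved in the Appendix.

## II. The model

### A. The FPU chain

We set the lattice constant, both interaction constants and the reference mass $m_A$ equal to 1. For displacements $u_n$, let $r_n=u_n-u_{n-1}$, $p_n=\dot u_n$ and $F(r)=r+r^3$. Then

$$\dot r_n=p_n-p_{n-1},\qquad m_n\dot p_n=F(r_{n+1})-F(r_n).\tag{1}$$

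The masses are bounded above and away from zero. We take $z=(r,p)\in\ell^2\times\ell^2$, with $\|z\|^2=\sum(r_n^2+m_np_n^2)$ and the associated scalar product. Equation (1) reads

$$\dot z=J(z+N(z)),\qquad N(z)=(r^3,0),$$

where $J$ is bounded and skew-adjoint. The operator $L=-J^2$ satisfies $0\le L\le4/\inf m_n$. The energy $H=\frac12\|z\|^2+\frac14\sum r_n^4$ is conserved, so solutions are global.

### B. Two balance laws

Define

$$K(t)=\int_t^{t+\tau}\Big[\langle z(t),z(s)+N(z(s))\rangle+\tfrac12\sum r_n(s)^4\Big]ds,\qquad P=-\tfrac12\sum m_np_n(r_n+r_{n+1}).$$

**Proposition.** For any masses, amplitude and $\tau$, and with $r^+=r(t+\tau)$,

$$\dot K=\tfrac12\sum(r_n^+-r_n)(r_n^++r_n)^3,\tag{2}$$

$$\dot P=-\tfrac12\sum(m_n-1)p_n(p_{n+1}-p_{n-1})-\tfrac14\sum(r_{n+1}-r_n)(r_{n+1}+r_n)^3.\tag{3}$$

*Proof.* Put $G=z+N(z)$, so that $\dot z=JG$. Skew-adjointness gives

$$\int_t^{t+\tau}\langle\dot z(t),G(s)\rangle ds=-\langle G(t),z(t+\tau)-z(t)\rangle .$$

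The first term of $K$ therefore has derivative $\langle z(t),G(t+\tau)\rangle-\langle G(t),z(t+\tau)\rangle$, in which the quadratic parts cancel. Equation (2) follows from

$$ab^3-a^3b+\tfrac12(b^4-a^4)=\tfrac12(b-a)(a+b)^3.$$

For (3), differentiate $P$, use the same identity with $a=r_n$, $b=r_{n+1}$, and drop the telescoping sums. ∎

From now on $\tau=\pi/2$, half the period at the band edge. A small DB nearly changes sign in this time, so the right side of (2) is cubic in a small quantity. The functional $K$ will play the role of the NLS Hamiltonian.

### C. Description and initialization of a DB

Let $\xi_n=(-1)^nr_n$ and $\zeta_n=(-1)^np_n$. Interpolate them linearly, with $\xi(n-\frac12)=\xi_n$ and $\zeta(n)=\zeta_n$. Define the envelope $\phi$ by

$$\psi(x)=\xi(x)+i\zeta(x)=c\,\epsilon\,\phi(\epsilon x),\qquad c=\sqrt{2/3}.$$

Direct expansion gives

$$\langle z,(4-L)z\rangle=\int|\psi_x|^2dx+q,\qquad q=\sum_n\Big[4(m_n-1)\zeta_n^2+(1-m_n^{-1})(\xi_n+\xi_{n+1})^2\Big].\tag{4}$$

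Let $q_+$ be the part of $q$ coming from sites with $m_n>1$. With $Q=\operatorname{sech}$, the distance from a DB is measured by

$$D=\inf_{\theta,y_0}\|\phi-e^{i\theta}Q(\cdot-y_0)\|_{H^1},\qquad \eta^2=D^2+\epsilon^{-3}q_+ .$$

We write $h=v/\epsilon$. A DB *launched* from $X_0$ with velocity $v$ is the state whose nodal values of $\xi$ and $\zeta$ are the real and imaginary parts of

$$c\epsilon\,Q(\epsilon(x-X_0))\,e^{-2iv(x-X_0)}.$$

Finally, set $m(x)=m_n$ for $|x-n|<\frac12$. The mass seen by a DB at $X$ is

$$\bar m(X)=\frac\epsilon2\int m(x)\,Q^2(\epsilon(x-X))\,dx .$$

## III. Interaction of a DB with a junction

### A. The motion of a slow DB

**Theorem 1.** For each $M\ge1$ there are $h_0,c_1,C>0$ with the following property. Suppose that

$$\epsilon\le h\le h_0,\qquad 1-Mv^2\le m_n\le M,\qquad |H-c^2\epsilon|\le M\epsilon^3,\qquad \eta(0)\le Mh .$$

Then the following hold for $0\le t\le t_*=c_1\epsilon^{-3/2}/v$.

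(a) We have $\eta(t)\le Ch$. There are a differentiable position $X(t)$ and a phase $\theta(t)$ such that $\|\phi-e^{i\theta}Q(\cdot-\epsilon X)\|_{H^1}\le Ch$.

(b) If also $m_n\le1+Mv^2$, there is a velocity $V(t)$ with $|V|\le Cv$ and

$$\dot X=V+O(hv),\qquad \dot V=-\tfrac12\bar m'(X)+O(h\epsilon v^2).\tag{5}$$

For a launched DB, $V(0)=v+O(hv)$ and $X(0)=X_0+O(h/\epsilon)$.

(c) Let the DB be launched, with $m_n=1$ for $|n-X_0|\le2\epsilon^{-1}\ln(1/\epsilon)$. Put $\tilde m=\min(m,1+Mv^2)$. Then

$$\overline{\tilde m}(X(t))-1\le v^2\big[1+C(h+\epsilon/h+\epsilon^{3/2}vt)\big].\tag{6}$$

No smoothness of the mass profile is assumed. In the settings of (b) and (c), a launched DB satisfies the hypotheses once $M$ is large enough.

Since $|\bar m'|\le C\epsilon v^2$ in case (b), the errors in (5) have relative size $h$, and

$$\frac{d}{dt}\big[V^2+\bar m(X)\big]=O(v^4).\tag{7}$$

**Corollary.** Let $m_n=1+v^2U(\epsilon n)$, where $U$ is fixed and monotone, $U(-\infty)=0$ and $U(+\infty)=\mu$. Launch the DB from $X_0=-\ell/\epsilon$. Consider any limit with $\epsilon\le h\to0$ and

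$$1\ll\ell\ll\epsilon vt\ll\min(h^{-1},\epsilon^{-1/2}).$$

* If $\mu<1$, the DB is transmitted: $\epsilon X\to+\infty$ and $V/v\to\sqrt{1-\mu}$.
* If $\mu>1$, it is reflected elastically: $\epsilon X\to-\infty$ and $V/v\to-1$.

*Proof.* Let $\bar U=U*\frac12Q^2$. As a function of $\epsilon X$, $(\bar m-1)/v^2$ equals $\bar U+O(\epsilon)$ in $C^1$. By (7),

$$V^2/v^2+\bar U(\epsilon X)=1+o(1)$$

throughout the time interval. If $\mu<1$, then $V/v$ stays bounded below by a positive constant, and the claim follows from (5).

If $\mu>1$, then $\bar U'>0$ everywhere. Thus $|V|/v$ is bounded below outside a small neighborhood of the point where $\bar U=1$. Inside it, $\dot V\le-\text{const}\cdot\epsilon v^2$. The DB therefore turns once, in a time $O(1/\epsilon v)$, and leaves to the left. ∎

### B. The scattering of a fast DB

Take $m_n=1$ for $n<0$ and $m_n=m_B$ for $n\ge0$. A homogeneous chain has dispersion relation $\Omega_m(k)=2m^{-1/2}|\sin(k/2)|$. It satisfies $(\Omega_m')^2=1/m-\Omega_m^2/4$ and $\Omega_m''=-\Omega_m/4$.

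A carrier with group velocity $v$ in part A has frequency $\omega=2\sqrt{1-v^2}$. In part B its group velocity is $\rho v$, where

$$1/m_B=1+(\rho^2-1)v^2.\tag{8}$$

Let $k_A,k_B\in(0,\pi)$ be the two wave numbers. If $\rho^2<0$, the wave in B is evanescent and $\rho=-i|\rho|$.

The linear scattering state is $r_n=e^{ik_An}+\mathcal Re^{-ik_An}$ for $n\le0$ and $r_n=\mathcal Te^{ik_Bn}$ for $n\ge0$. Continuity and the equation for $r_0$ give $1+\mathcal R=\mathcal T$ and $1-\mathcal R=\rho\mathcal T$. Hence

$$\mathcal R=\frac{1-\rho}{1+\rho},\qquad\mathcal T=\frac2{1+\rho}.\tag{9}$$

Let $\phi_I,\phi_R,\phi_T$ solve

$$i\partial_T\phi=\frac\omega8\big(\partial_y^2\phi+2|\phi|^2\phi\big)\tag{10}$$

with data $Q(y)$, $\mathcal RQ(y)$ and $\mathcal TQ(y/\rho)$ at $T=0$. For a wave number $k$ with group velocity $v_k$, let $Z[\phi,k](t)$ be the state $(r,p)$ of

$$u_n=c\epsilon\operatorname{Re}\frac{\phi(\epsilon(n-v_kt),\epsilon^2t)\,e^{i(kn-\omega t)}}{1-e^{-ik}}.\tag{11}$$

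The incident DB is the envelope soliton $Z[\phi_I,k_A]$.

**Theorem 2.** Fix $\gamma,v_0\in(0,1)$, $T_0>0$ and a real $\rho^2\neq0$. Let $\epsilon^{1-\gamma}\le v\le v_0$, and let $m_B$, given by (8), be positive and bounded. Put $t_1=h^{-3/4}\epsilon^{-2}$. Suppose that $z=Z[\phi_I,k_A]$ at some time in $[-T_0\epsilon^{-2},-t_1]$. Then, for small $\epsilon$ and $t_1\le t\le T_0\epsilon^{-2}$,

$$z=Z[\phi_R,-k_A]+Z[\phi_T,k_B]+w,\qquad\|w\|\le C\epsilon^{1/2}h^{-3/4},\qquad\|w\|_\infty\le C\epsilon h^{-1/4}.$$

The transmitted term is omitted when $\rho^2<0$. The constant $C$ does not depend on $\epsilon$ or $v$.

The packets have norm of order $\epsilon^{1/2}$ and height of order $\epsilon$, so both errors are relatively small.

We count outgoing DBs as the solitons contained in $\phi_R$ and $\phi_T$. By Satsuma and Yajima [11], the datum $\mathcal AQ$ contains one soliton of amplitude $2|\mathcal A|+1-2j$ for each integer $1\le j<|\mathcal A|+\frac12$. All of them are at rest in the variable $y$. If $|\mathcal A|+\frac12$ is not an integer, the solution equals the corresponding multisoliton, up to $O(T^{-1/2})$, in every space-time cone [12].

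For the reflected wave $\mathcal A=\mathcal R$. For the transmitted wave, rescaling $y$ gives $\mathcal A=\rho\mathcal T$ and divides the amplitudes by $\rho$. The outgoing amplitudes, relative to the incident one, are:

| Range | Reflected DB | Transmitted DBs |
|---|---|---|
| $\rho^2<0$ | $1$ | none |
| $0<\rho<\frac13$ | $\frac{1-3\rho}{1+\rho}$ | none |
| $\frac13<\rho<3$ | none | $\frac{3\rho-1}{\rho(1+\rho)}$ |
| $\rho>3$ | $\frac{\rho-3}{1+\rho}$ | $\frac{3\rho-1}{\rho(1+\rho)}$ and $\frac{\rho-3}{\rho(1+\rho)}$ |

### C. The light-heavy junction

Let $c_s$ be the sound speed in part A. The Corollary, with $U$ a step, and the table give

$$\frac{m_{crit}}{m_A}=1+\frac{v^2}{c_s^2}\,(1+o(1))\quad\text{(slow DB)},\qquad \frac{m_{crit}}{m_A}=\Big(1-\frac{8v^2}{9c_s^2}\Big)^{-1}\quad\text{(fast DB)}.\tag{12}$$

No Peierls-Nabarro barrier enters at this order. The velocities of [3], between $0.035c_s$ and $0.125c_s$, give relative mass jumps between $0.001$ and $0.016$. That paper shows transmission at $0.002$ and reflection at $0.04$, although its amplitudes lie outside our theorems.

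Inequality (6) also covers mass jumps of order one. Suppose $\epsilon\ll h\ll1$, and let all masses on a half-line be at least $1+\mu v^2$, with $1<\mu\le M$. If the other masses are at least 1, the penetration depth $d$ obeys

$$\tanh(\epsilon d)\le2/\mu-1+o(1)\qquad\text{for }t\ll t_*.$$

In particular, a light segment between two such half-lines confines the DB for this long. In a time $t_*$, a free DB would travel of order $\epsilon^{-1/2}$ times its width.

### D. The heavy-light junction

If $1-m_B=O(v^2)$, a slow DB crosses intact. Its final velocity satisfies $V^2=v^2+1-m_B+o(v^2)$.

A fast DB splits precisely when $\rho>3$, that is,

$$m_B<\frac{m_A}{1+8v^2/c_s^2}.\tag{13}$$

The reflected DB and the second transmitted DB appear at the *same* threshold. As $m_B$ decreases further, the reflected DB grows and the transmitted ones eventually fade. A similar sequence was seen at large amplitude in [3]. On the time scale of Theorem 2, the two transmitted DBs travel together as a pulsating pair.

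## IV. Interaction of a DB with a mass ramp

### A. The up-ramp

The Corollary applies to every monotone $U$. For a slow DB, a ramp of fixed shape on the scale of the DB therefore has the same critical mass as an abrupt junction. The DB turns where $\bar m-1=v^2(1+o(1))$. Its acceleration there is strictly negative, so in this regime it is not trapped on the ramp.

### B. The down-ramp

For a fast DB, an abrupt junction has $\rho\mathcal T<2$ and so transmits at most two DBs. A ramp has no such limit.

**Theorem 3.** Fix $v\in(0,1)$ and $\rho>0$. Let the mass change linearly from $1$ to $m_B$ over $n_0$ sites, with $n_0$ fixed as $\epsilon\to0$. Then Theorem 2 holds with the linear scattering coefficients of the ramp, and with $C$ depending on $v$ and $n_0$. These coefficients satisfy

$$|\mathcal R|\le C'/n_0,\qquad \rho|\mathcal T|=\sqrt{\rho(1-|\mathcal R|^2)},$$

where $C'$ depends only on $v$ and $\rho$.

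Consequently, if $n_0$ is large and $\sqrt\rho+\frac12$ is not an integer, no DB is reflected and $\lfloor\sqrt\rho+\frac12\rfloor$ DBs are transmitted. This number is unbounded as $m_B\to0$.

## V. Conclusions and perspectives

For small amplitudes, the reflection, transmission, confinement and splitting observed in [3,4] follow from the equations of motion, with the explicit thresholds (12) and (13).

We have not treated the strongly localized DBs simulated in [3]. Also open are velocities below $\epsilon^2$, the crossover between our two velocity ranges, and the later separation of the transmitted DBs. Identity (2) holds at every amplitude, so a coercivity estimate for $K$ near a large DB would be a natural next step.

## Appendix: Proofs

We write $f\lesssim g$ for $f\le Cg$. In parts 1–4, constants depend only on $M$. For a function that is linear between consecutive points of $\frac12\mathbb Z$, the $L^2$ norm is comparable to the $\ell^2$ norm of the nodal values. It also controls the $H^1$ and $L^\infty$ norms. We use these facts freely.

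### 1. Estimates over half a period

Fix a time $t$ at which $\sigma:=\eta+h\le1$. Then

$$\|\psi\|_\infty\lesssim\epsilon,\qquad\|\psi\|_2\lesssim\epsilon^{1/2},\qquad\|\psi_x\|_2\lesssim\epsilon^{3/2}.$$

Write $\phi=e^{i\theta}Q(\cdot-y_0)+w$ with $\|w\|_{H^1}\le\eta$. Second differences of $\psi$ with step at most 1 then have $L^2$ norm $\lesssim\epsilon^{1/2}(\epsilon^2+\epsilon\eta)\lesssim\epsilon^{3/2}\sigma$. The sequences $(m_n-1)\zeta_n$ and $(m_n-1)(\xi_n+\xi_{n+1})$ have $\ell^2$ norm $\lesssim q_+^{1/2}+v^2\epsilon^{1/2}\lesssim\epsilon^{3/2}\sigma$. The components of $(4-L)z$ are combinations of these quantities with bounded coefficients, so

$$\|(4-L)z\|\lesssim\epsilon^{3/2}\sigma.\tag{A1}$$

Let $S\psi(x)=\psi(x+\frac12)+\psi(x-\frac12)$. Equation (1) is exactly $\dot\psi=-iS\psi+ie$, where $e$ is the linear interpolant of

$$e_n=(1-m_n^{-1})(\xi_n+\xi_{n+1})-(\xi_n^3+\xi_{n+1}^3)/m_n .$$

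The difference $\chi(s)=\psi(t+s)-e^{-2is}\psi(t)$ satisfies

$$\dot\chi=-iS\chi-ie^{-2is}(S-2)\psi(t)+ie(t+s).$$

Note that $S\zeta(n)$ is $2\zeta_n$ plus half a second difference. Hence, while $\|\chi\|_2\le\epsilon$, the bounds above give $\|e(t+s)\|_2\lesssim\epsilon^{3/2}\sigma+\|\chi\|_2$. Gronwall's inequality yields

$$\|\psi(t+s)-e^{-2is}\psi(t)\|_{H^1}\lesssim\epsilon^{3/2}\sigma,\qquad|s|\le\tau.\tag{A2}$$

The same bound holds for the linear flow $e^{sJ}$. In particular $\|r+r^+\|_{\ell^2}\lesssim\epsilon^{3/2}\sigma$, and (2) gives

$$|\dot K|\lesssim\epsilon^{11/2}\sigma^3.\tag{A3}$$

Next we evaluate $K$. Inserting Duhamel's formula and exchanging the integrals gives

$$K=\langle z,f(L)z\rangle+\int_0^\tau\Big[\langle e^{(s-\tau)J}z,N(z(t+s))\rangle+\tfrac12\sum r_n(t+s)^4\Big]ds,$$

where $z=z(t)$ and $f(\lambda)=\sin(\tau\sqrt\lambda)/\sqrt\lambda$. Euler's product shows that

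$$f(\lambda)=\frac\pi8(4-\lambda)g(\lambda),\qquad g(\lambda)=\prod_{j\ge2}\Big(1-\frac\lambda{4j^2}\Big).$$

The function $g$ decreases on $[0,16]$, which contains the spectrum of $L$, and $g(4)=\frac12$. Therefore

$$0\le f(\lambda)-\tfrac\pi{16}(4-\lambda)\lesssim(4-\lambda)^2.$$

By (A2), $e^{(s-\tau)J}z=-z(t+s)+O(\epsilon^{3/2}\sigma)$, while $\|N\|\lesssim\epsilon^{5/2}$. The integral term in $K$ thus equals $-\frac12\int_0^\tau\sum r_n^4\,ds+O(\epsilon^4\sigma)$. Replacing $\sum r_n^4$ by $\int\xi^4dx$ costs $O(\epsilon^5)$. Use (A2) again, together with the fact that $(\operatorname{Re}e^{-2is}\psi)^4$ has mean $\frac38|\psi|^4$ on $[0,\tau]$. The integral term becomes $-\frac{3\pi}{32}\int|\psi|^4dx+O(\epsilon^4\sigma)$.

Put $\mathcal E(\phi)=\int(|\phi'|^2-|\phi|^4)\,dy$. With (4) and (A1), we obtain

$$\mathcal K:=\frac{16K}{\pi c^2\epsilon^3}=\mathcal E(\phi)+\frac q{c^2\epsilon^3}+\Gamma+O(\epsilon\sigma),\qquad0\le\Gamma\lesssim\epsilon^{-3}\|(4-L)z\|^2\lesssim\sigma^2.\tag{A4}$$

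Similarly, $H=\frac12c^2\epsilon\|\phi\|_2^2+O(\epsilon^3)$. Conservation of energy then gives

$$\|\phi\|_2^2=2+O(\epsilon^2).\tag{A5}$$

### 2. Proof of Theorem 1(a)

We use Weinstein's inequality [13]: there are $\eta_0,c_0>0$ such that $\mathcal E(\phi)-\mathcal E(Q)\ge c_0D^2$ whenever $\|\phi\|_2^2=2$ and $D\le\eta_0$. Normalizing $\phi$ with the help of (A5), we get, for small $D$,

$$c_0D^2-C\epsilon^2\le\mathcal E(\phi)-\mathcal E(Q)\le CD^2+C\epsilon^2.\tag{A6}$$

The upper bound holds because $Q$ is a critical point of $\mathcal E+\|\cdot\|_2^2$. Also, $q_+\ge q\ge q_+-C\epsilon^3h^2$. Thus (A4) gives

$$\mathcal K(0)-\mathcal E(Q)\lesssim h^2,\qquad \eta^2\lesssim\mathcal K-\mathcal E(Q)+h^2+\epsilon\sigma .$$

Suppose $\eta\le Bh$ on $[0,t]$, where $t\le2t_*=2c_1\epsilon^{-5/2}/h$ and $B\ge1$. By (A3),

$$\eta(t)^2\le Ch^2(1+B+c_1B^3),$$

with $C$ independent of $B$ as long as $Bh$ is small. Choose $B>M$ with $C(2+B)<B^2/4$. Then take $c_1=B^{-3}$, and finally $h_0$ small. We get $\eta(t)\le Bh/2$. By continuity, $\eta\le Bh$ on all of $[0,2t_*]$.

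To define the position, let $H_n$ be the kinetic energy of site $n$ plus half the energy of each adjacent bond. Then

$$\dot H_n=j_n-j_{n+1},\qquad j_n=-\tfrac12F(\xi_n)(\zeta_n-\zeta_{n-1}).$$

Put $R=\ln(1/h)$. Choose a smooth odd $W$ with $0\le W'\le1$, $W'=1$ on $[-R,R]$, and $W'=0$ outside $[-R-1,R+1]$. The function

$$\Psi(Y)=\sum W(\epsilon n-Y)H_n$$

is nonincreasing. On $|y-y_0|>R-3$, the $H^1$ norm of $\phi$ is $O(h)$. Sums over the corresponding sites therefore obey

$$\sum_{out}H_n\lesssim\epsilon h^2,\qquad\sum_{out}|j_n|\lesssim\epsilon^2h^2.\tag{A7}$$

Hence $-\Psi'(Y)=H(1+O(h^2))$ for $|Y-y_0|\le1$. Using $|W(y)|\le\min(|y|,R+1)$, we also find

$$\Psi(y_0)=\tfrac12c^2\epsilon\int W(y-y_0)|\phi|^2dy+O(\epsilon^2)=O(\epsilon h).$$

Indeed, the $Q^2$ term vanishes by parity, the cross term is $O(h)$, and the $|w|^2$ term is $O(Rh^2)$. So $\Psi$ has a unique zero $Y=y_0+O(h)$, and it is differentiable in $t$ by the implicit function theorem. Setting $X=Y/\epsilon$ proves (a).

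### 3. Proof of Theorem 1(b)

Replacing the sum in $P$ by an integral gives

$$P=\tfrac12\sum m_n\zeta_n(\xi_{n+1}-\xi_n)=-\tfrac14c^2\epsilon^2\operatorname{Im}\int\phi^*\phi'\,dy+O(\epsilon^3h).\tag{A8}$$

Thus $|P|\lesssim\epsilon^2h$. Moreover, $\sum j_n=P+O(\epsilon^4)$. Summation by parts and (A7) give $\partial_t\Psi=\epsilon\sum j_n+O(\epsilon^3h^2)$ at the zero $Y$. Differentiating $\Psi(Y)=0$, we obtain

$$\dot X=P/H+O(\epsilon h^2).$$

The first term of (3) equals

$$\tfrac12\sum(m_n-1)\zeta_n(\zeta_{n+1}-\zeta_{n-1})=\int(m-1)\zeta\zeta_x\,dx+O(v^2\epsilon^3).$$

Substituting (a), this is $-c^2\epsilon\,\bar m'(X)\sin^2\theta+O(v^2\epsilon^2h)$. Only the bound $|m-1|\le Mv^2$ is used here.

The second term of (3) is exactly

$$-\tfrac12\int\xi\xi_x^3\,dx=-\tfrac12c^4\epsilon^6\int\phi_1(\phi_1')^3dy,\qquad\phi_1=\operatorname{Re}\phi.$$

The pure soliton contribution vanishes by parity. Since $\phi_1'$ is constant on cells of length $\epsilon$, we have $\|\phi_1'\|_\infty\lesssim\epsilon^{-1/2}$. The last integral is therefore $O(h+\epsilon^{-1/2}h^2)$. Because $h\ge\epsilon$, the second term of (3) is $O(\epsilon^4h^3)=O(v^2\epsilon^2h)$.

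Now define

$$V(t)=\frac1{\tau H}\int_0^\tau P(t+s)\,ds .$$

The bounds on $\dot P$ give $V-P/H=O(\epsilon v^2)$, which proves the first equation in (5). By (A2), at time $t+s$ we may use the position $X(t)$ and the phase $\theta(t)-2s$, with an $H^1$ error $O(h)$. The mean of $\sin^2(\theta-2s)$ over $[0,\tau]$ is $\frac12$. This proves the second equation.

For a launched DB centered at 0, $\phi$ differs from $Qe^{-2ihy}$ by $O(\epsilon^2)$ in $L^2$ and by $O(\epsilon)$ in $H^1$. Then (A8) gives $V(0)=v+O(hv)$.

### 4. Proof of Theorem 1(c)

Initially, $\mathcal E(\phi)\le\mathcal E(Q)+8h^2+C\epsilon^2$, $q=O(\epsilon^5)$ and $\|(4-L)z\|\lesssim\epsilon^{5/2}$. By (A3), (A4) and (A6),

$$\frac{q(t)}{c^2\epsilon^3}\le8h^2+C(\epsilon h+\epsilon^{5/2}h^3t).$$

Each term of $q$ is nondecreasing in $m_n$, so we may replace $m$ by $\tilde m$ to get a lower bound. Using (a),

$$q\ge4\int(\tilde m-1)|\psi|^2dx-Cv^2\epsilon^2\ge8c^2\epsilon\big(\overline{\tilde m}(X)-1\big)-Cv^2\epsilon h .$$

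These two bounds give (6). ∎

### 5. Proof of Theorem 2

*A norm uniform in $v$.* Let $(\nabla z)_n=z_n+z_{n+1}$, which is a difference in the staggered variables. Define

$$\|z\|_*^2=\|z\|^2+v^{-2}\|\nabla z\|^2.$$

Here $|q|\lesssim v^2\|z\|^2$. By (4), $\|z\|_*^2$ is equivalent to $C\|z\|^2+v^{-2}\langle z,(4-L)z\rangle$ for a large constant $C$. Hence $J$ and $e^{tJ}$ are uniformly bounded in this norm. Also,

$$\|z\|_\infty^2\lesssim\|z\|\,\|\nabla z\|\le v\|z\|_*^2 .$$

Put $\Delta=\epsilon^{1/2}h^{-3/4}$. It suffices to prove $\|w\|_*\lesssim\Delta$, since $v^{1/2}\Delta=\epsilon h^{-1/4}$.

*Stability.* Let $z_a$ be an approximate solution on a time interval of length $O(\epsilon^{-2})$, with $|r_a|\lesssim\epsilon$ and $|\nabla r_a|\lesssim\epsilon v$. While $\|z-z_a\|_\infty\le\epsilon$, the discrete product rule gives

$$\|N(z)-N(z_a)\|_*\lesssim\epsilon^2\|z-z_a\|_* .$$

Suppose the initial error and the time-integrated residual of $z_a$ are $O(\Delta)$ in $\|\cdot\|_*$. Then Duhamel's formula and Gronwall's inequality give $\|z-z_a\|_*\lesssim\Delta$. The sup norm of the error is then $o(\epsilon)$, so the estimate continues over the whole interval. We apply this on three intervals.

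*Free flight, $t\le-t_1$ or $t\ge t_1$.* Solutions of (10) with Schwartz data stay bounded in the Schwartz class on bounded time intervals. Insert (11) into $m\ddot u_n-F(r_{n+1})+F(r_n)$ for a homogeneous chain. The terms of order $\epsilon$ and $\epsilon^2$ vanish. At order $\epsilon^3$, the first harmonic is proportional to

$$-2i\omega\,\partial_T\phi+\tfrac14\omega^2\big(\partial_y^2\phi+2|\phi|^2\phi\big),$$

which vanishes by (10).

The third harmonic is removed by adding to $u_n$ a term proportional to $\epsilon^3\phi^3e^{3i(kn-\omega t)}$. Its coefficient is bounded, because the divisor satisfies

$$m\big[9\omega^2-\Omega_m(3k)^2\big]\ge32\sin^4(k/2).$$

The remaining residual is $\epsilon^4$ times a sum of Schwartz envelopes on odd harmonics. All these harmonics lie within $O(v)$ of $\pi$ modulo $2\pi$. The residual thus has $*$-norm $O(\epsilon^{7/2})$, and time integral $O(\epsilon^{3/2})\lesssim\Delta$. The added third harmonic has $*$-norm $O(\epsilon^{5/2})$.

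On these intervals each packet is at a distance $\gtrsim h^{1/4}/\epsilon$ from the junction, and $h\ge\epsilon^{-\gamma}$. The errors caused by the junction, and by the overlap of the two outgoing packets, are therefore smaller than any power of $\epsilon$. We call such terms negligible.

*Crossing, $|t|\le t_1$.* Write $Q(y)=\int\hat Q(\kappa)e^{i\kappa y}d\kappa$. Let $U_n(k)=-(r_{n+1}-r_n)/(m_n\Omega_1(k)^2)$ be the displacement in the scattering state with incident wave number $k$. Take a smooth cutoff $\varrho$ with small support, equal to 1 near 0, and set

$$u_n^{lin}=c\epsilon\operatorname{Re}\int\varrho(\kappa/h)\,\hat Q(\kappa)\,U_n(k_A+\epsilon\kappa)\,e^{-i\Omega_1(k_A+\epsilon\kappa)t}\,d\kappa .$$

This solves the linear chain exactly. It satisfies $|r|\lesssim\epsilon$ and $|\nabla r|\lesssim\epsilon v$.

On the support of the cutoff, the group velocities are $v(1+O(\kappa/h))$ and $\rho v(1+O(\kappa/h))$. The scattering coefficients differ from (9) by $O(\kappa/h)$, and have bounded $\kappa$-derivatives of every order.

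The solution consists of incident, reflected and transmitted superpositions of plane waves, each restricted to a half-line. Consider each superposition on the whole lattice at $t=\pm t_1$. Repeated integration by parts in $\kappa$ bounds it by $C_j(\epsilon|n|+h^{1/4})^{-j}$, for every $j$, on the half-line not containing its center. This bound includes the sites next to the junction. An evanescent wave is negligible at these times by the same argument, since it decays in $n$ at a rate comparable to $v$.

Up to negligible terms, only the unrestricted incident wave remains at $-t_1$. Only the unrestricted outgoing waves remain at $t_1$.

In the transmitted wave, change variables to its own wave number $k_B+\epsilon\kappa'$. Then $\kappa=\rho\kappa'(1+O(\kappa'/h))$ and $d\kappa/d\kappa'=\rho(1+O(\kappa'/h))$. The leading Fourier amplitude is $\mathcal T\rho\,\hat Q(\rho\kappa')$, the transform of $\mathcal TQ(y/\rho)$.

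For all three waves, linearizing the frequency changes the phase by $O(\epsilon^2t_1\kappa^2)$. The evolution (10) changes the envelopes by $O(\epsilon^2t_1)$. On the Fourier supports, $\nabla/v$ is a bounded multiplier. Parseval's identity therefore shows that $z^{lin}(\pm t_1)$ differs from the corresponding packets $Z$ by

$$O\big(\epsilon^{1/2}(h^{-1}+\epsilon^2t_1)\big)=O(\Delta)$$

in the $*$-norm.

In particular, $\|z^{lin}\|_*\lesssim\epsilon^{1/2}$ at all times. Its residual in the nonlinear chain is $-JN(z^{lin})$, of $*$-norm $O(\epsilon^{5/2})$. The integral over $|t|\le t_1$ is $O(\Delta)$. Applying the stability estimate on the three intervals in turn proves the theorem. ∎

### 6. Proof of Theorem 3

For fixed $v$, the norms $\|\cdot\|_*$ and $\|\cdot\|$ are equivalent. The scattering state of a finite ramp depends smoothly on $k$. At $t=\pm t_1$, the finitely many ramp sites contribute negligibly, by integration by parts in $\kappa$. The proof in part 5 therefore applies. It remains to estimate the scattering coefficients.

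Let $k_n$ and $v_n$ be the wave number and group velocity for mass $m_n$ at frequency $\omega$. The $k_n$ stay in a compact subset of $(0,\pi)$. For $j=n,n+1$, write

$$r_j=v_n^{-1/2}\big(a_ne^{ik_n(j-n)}+b_ne^{-ik_n(j-n)}\big).$$

The matching conditions that gave (9) become

$$a_{n+1}\pm b_{n+1}=e^{\pm g_n}\big(a_ne^{ik_n}\pm b_ne^{-ik_n}\big),\qquad g_n=\tfrac12\ln(v_{n+1}/v_n).$$

Thus $|a_n|^2-|b_n|^2$ is constant, which gives $|\mathcal R|^2+\rho|\mathcal T|^2=1$.

The ratio $\beta_n=b_n/a_n$ vanishes to the right of the ramp. It satisfies $|\beta_n|<1$ and

$$\beta_{n+1}=e^{-2ik_n}\beta_n+g_n+O(|g_n||\beta_n|^2+g_n^2).$$

Put $\beta_n^0=g_n/(1-e^{-2ik_n})$. Both $g_n$ and $\beta_n^0$ are $O(1/n_0)$, and $\beta_n^0$ has total variation $O(1/n_0)$. Subtracting $\beta_n^0$ and summing from the right gives

$$|\beta_n|\le\frac C{n_0}+C\max_{j\ge n}|\beta_j|^2 .$$

Consecutive values of $|\beta_n|$ differ by $O(1/n_0)$. For large $n_0$, induction from the right then yields $|\beta_n|\le2C/n_0$. Hence $|\mathcal R|\le C'/n_0$. ∎

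## References

1. S. Flach and A. V. Gorbach, Phys. Rep. **467**, 1 (2008).
2. G. James, C. R. Acad. Sci. Paris Sér. I **332**, 581 (2001).
3. I. Bena, A. Saxena and J. M. Sancho, *Interaction of a discrete breather with a lattice junction*, arXiv:nlin/0206013.
4. I. Bena, A. Saxena, G. P. Tsironis, M. Ibañes and J. M. Sancho, Phys. Rev. E **67**, 037601 (2003).
5. A. B. Aceves, J. V. Moloney and A. C. Newell, Phys. Rev. A **39**, 1809 (1989).
6. T. Iizuka and M. Wadati, J. Phys. Soc. Jpn. **61**, 3077 (1992).
7. J. C. Bronski and R. L. Jerrard, Math. Res. Lett. **7**, 329 (2000); J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, arXiv:math-ph/0309053; J. Holmer and M. Zworski, arXiv:math/0702465.
8. J. Holmer, J. Marzuola and M. Zworski, Commun. Math. Phys. **274**, 187 (2007).
9. J. Giannoulis and A. Mielke, Nonlinearity **17**, 551 (2004); G. Schneider, Appl. Anal. **89**, 1523 (2010).
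10. S. Paleari and T. Penati, arXiv:1405.7841.
11. J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).
12. M. Borghese, R. Jenkins and K. D. T.-R. McLaughlin, arXiv:1604.07436, Theorem 1.1.
13. M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986).
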